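\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\K}{\mathcal K}

\title{Non-uniqueness and large Morse index of positive solutions of the subcritical Choquard equation in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The subcritical Choquard equation in $\R^d$ is now known to have a single positive solution up to translations, and its Morse index is one. We show that neither statement extends to the Dirichlet problem $-\Delta u-\lambda u=(|\cdot|^{-\alpha}*u^p)u^{p-1}$, $0<\lambda<\lambda_1$, in convex domains. In every dimension $d\ge 6$ there are subcritical parameters for which smooth uniformly convex domains carry arbitrarily many positive solutions, or positive solutions of arbitrarily large Morse index. If $d\ge14$ and $7\le\alpha\le d-4$, this happens for every $p$ in the existence range. Groundstates also fail to be unique. For each $p\in(1,2)$ and all large dimensions this occurs on a cube, and it occurs in harmonic traps of arbitrarily small anisotropy.
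\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Introduction}

We study the equation
\begin{equation}\label{Ch}\tag{Choquard}
-\Delta u-\lambda u=(|\cdot|^{-\alpha}*|u|^p)|u|^{p-2}u\quad\text{in }\Omega,\qquad u\in H^1_0(\Omega).
\end{equation}
Here $\Omega\subset\R^d$ is open and convex, $d\ge3$, $\alpha\in(0,d)$ and $p>1$. The function $u$ is real-valued and extended by zero, and $\lambda$ lies below the bottom $\lambda_1(\Omega)$ of the Dirichlet spectrum. Solutions are critical points of
\[
\mathcal A(u):=\frac12\int(|\nabla u|^2-\lambda u^2)-\frac1{2p}\int(|\cdot|^{-\alpha}*|u|^p)|u|^p,
\]
and they are the profiles of standing waves of the generalized Hartree equation. A groundstate is a nonzero solution of least action.

For $\Omega=\R^d$ one may take $\lambda=-1$. The existence range, determined by Moroz--Van Schaftingen \cite{MVS}, is then
\begin{equation}\label{range}
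\frac{2d-\alpha}{d}<p<\frac{2d-\alpha}{d-2}.
\end{equation}
Uniqueness was proved for $(d,\alpha,p)=(3,1,2)$ by Lieb \cite{Lieb} and Ma--Zhao \cite{MZ}. Li \cite{Li} derived a priori estimates for positive solutions, and used them to treat $d\in\{3,4,5\}$, $p\ge2$ and $(\alpha,p)$ near $(d-2,2)$. The problem has recently been solved in full. Fan--Li--Zhang \cite{FLZ} treated $p\ge2$, using Li's estimates. Xia--Zhang--Zhang \cite{XZZ} treated an overlapping range containing the case $\alpha=d-2$, and S.~Ma \cite{Ma} treated the remaining exponents $p<2$.

\begin{thm}[\cite{FLZ,XZZ,Ma}]\label{thmknown}
Let $\Omega=\R^d$, $\lambda=-1$, and assume \eqref{range}. Then \eqref{Ch} has exactly one positive solution up to translations. It is non-degenerate and has Morse index one.
\end{thm}

These proofs depend on radial symmetry. The next question is whether uniqueness survives without it, and the local theory suggests that convexity should be enough. Consider
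\begin{equation}\label{Mo}\tag{Model}
-\Delta v-\mu v=v^q,\quad v>0\quad\text{in }\Omega,\qquad v=0\quad\text{on }\partial\Omega,
\end{equation}
with $q$ subcritical. Uniqueness is classical in a ball (see for example \cite{KL}). Dancer \cite{Da} conjectured it for $\mu=0$ in every bounded convex domain, and this has just been proved in the plane \cite{BCDT,CLPZZ}. The conjecture is also made for $0\le\mu<\lambda_1(\Omega)$; see \cite{MPPR}, where it is verified for the square with $q=2$. For a Choquard type problem in a ball, uniqueness of the groundstate is proved in \cite{GWY}.

We show that the counterpart of this conjecture for \eqref{Ch}, with $0\le\lambda<\lambda_1(\Omega)$, is false. It fails for groundstates, and the number of positive solutions admits no bound.

\subsection{Many positive solutions}

For $p\in(1,2)$ we set
\begin{equation}\label{np}
n(p):=\Big\lfloor\frac{2p}{p-1}\Big\rfloor+1\ \ge5 .
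\end{equation}
The Morse index of a positive solution $u$ is the maximal dimension of a subspace of $H^1_0(\Omega)$ on which the quadratic form of
\[
L_{+}\xi:=-\Delta\xi-\lambda\xi-(p-1)(|\cdot|^{-\alpha}*u^p)u^{p-2}\xi-p\big(|\cdot|^{-\alpha}*(u^{p-1}\xi)\big)u^{p-1}
\]
is negative definite.

\begin{thm}[Unbounded multiplicity and index]\label{thmmany}
Let $1<p<2$, $n(p)<\alpha<d$ and $J\in\mathbb N$. For each of the following statements there are a smooth, bounded, uniformly convex domain $\Omega\subset\R^d$ and a number $\lambda\in(0,\lambda_1(\Omega))$ for which it holds.
\begin{enumerate}
\item \eqref{Ch} has at least $J$ bounded positive solutions.
\item \eqref{Ch} has a bounded positive solution of Morse index at least $J$.
\end{enumerate}
The domains are invariant under $O(n)\times O(d-n)$, where $n=n(p)$.
\end{thm}

In high dimensions the hypothesis covers nearly the whole range of Theorem \ref{thmknown}.

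\begin{coro}\label{coro}
If $d\ge14$ and $7\le\alpha\le d-4$, the conclusions of Theorem \ref{thmmany} hold for every $p$ satisfying \eqref{range}.
\end{coro}

Indeed, $\alpha>4$ and \eqref{range} give $1<p<2$. Moreover $(\alpha-3)(d-\alpha)\ge4(d-7)\ge2d$, so
\[
n(p)\le3+\frac2{p-1}<3+\frac{2d}{d-\alpha}\le\alpha .
\]

\begin{rmk}
We list some other cases of Theorem \ref{thmmany}.
\begin{itemize}
\item We have $n(p)=5$ for $p\in(\frac53,2)$. Hence the theorem applies to a nonempty open subset of \eqref{range} in every dimension $d\ge6$. An example is $(d,\alpha,p)=(6,\frac{51}{10},\frac{17}{10})$.
\item For the Newtonian kernel $\alpha=d-2$, it applies when $d\ge9$ and $\frac{d-3}{d-5}<p<\frac{d+2}{d-2}$.
\item The theorem does not assume \eqref{range}. In particular it allows the critical exponent $p=\frac{2d-\alpha}{d-2}$, that is, the Brezis--Nirenberg type problem of Gao--Yang \cite{GY}.
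\end{itemize}
\end{rmk}

The reason behind Theorem \ref{thmmany} is that \emph{subcriticality of the Choquard equation is not inherited by lower dimensions}. An exponent which is subcritical for \eqref{Mo} in dimension $d$ is subcritical in all smaller dimensions. For \eqref{Ch}, subcriticality reads $\alpha<2p+(2-p)d$, and when $p<2$ this condition becomes more restrictive as $d$ decreases. A subcritical problem in a thin convex domain can therefore have a supercritical limit. Under the hypothesis of Theorem \ref{thmmany}, that limit is \eqref{Mo} in an $n$-dimensional ball with $q=2p-1>\frac{n+2}{n-2}$.

The multiplicity of solutions for this limit problem is known from the work of Budd--Norbury \cite{BN}, Merle--Peletier \cite{MP}, Dolbeault--Flores \cite{DF} and Guo--Wei \cite{GW}. Reduction in thin domains (see \cite{HR,FS}) and the use of degree theory under perturbations of the domain (see \cite{Da}) are also established techniques. We use degree theory because the factor $u^{p-1}$ is not Lipschitz.

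\subsection{Non-uniqueness of groundstates}

We next turn to groundstates. We say that a problem has \emph{property} (P) if there is an interval $\Lambda\subset(0,\lambda_1)$ of positive length such that
\begin{itemize}
\item for every $\lambda\in\Lambda$ there are at least three positive solutions, and
\item for some $\lambda\in\Lambda$ there are at least two positive groundstates.
\end{itemize}

\begin{thm}[Thin cylinders]\label{thmthin}
Assume \eqref{range}, and suppose that some integer $n$ with $3\le n<d$ satisfies
\begin{equation}\label{super}
\min\{\alpha,n\}>2p+(2-p)n .
\end{equation}
Let $\Sigma\subset\R^n$ and $\Sigma'\subset\R^{d-n}$ be arbitrary bounded convex domains. Then \eqref{Ch} has property \emph{(P)} in $\Omega=\Sigma\times\e\Sigma'$ for all small $\e>0$.
\end{thm}

Conditions \eqref{range} and \eqref{super} force $p<2$. Condition \eqref{super} holds with $n=n(p)$ whenever $\alpha>n(p)$. For the Newtonian kernel, Theorem \ref{thmthin} applies with $n=d-2$ when $d\ge7$ and $\frac{d-2}{d-4}<p<\frac{d+2}{d-2}$.

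In high dimensions the domain need not be thin, and a boundary is not needed either.

\begin{thm}[Cubes and harmonic traps]\label{thmcube}
Let $1<p<2$.
\begin{enumerate}
\item For all sufficiently large $d$ and all $\alpha$ satisfying \eqref{range}, \eqref{Ch} has property \emph{(P)} in the cube $(-1,1)^d$.
\item Fix $\gamma>0$ with $\gamma\ne1$. For all sufficiently large even $d$ and all $\alpha$ satisfying \eqref{range}, property \emph{(P)} holds for
\[
-\Delta u+Vu-\lambda u=(|\cdot|^{-\alpha}*|u|^p)|u|^{p-2}u\quad\text{in }\R^d,\qquad V(x)=\sum_{i=1}^{d/2}(x_{2i-1}^2+\gamma^2x_{2i}^2).
\]
Here $\lambda_1$ is the first eigenvalue of $-\Delta+V$, and $\mathcal A$ includes the term $\frac12\int Vu^2$.
\end{enumerate}
\end{thm}

The cylinders and cubes can be replaced by nearby smooth uniformly convex domains (Remark \ref{rmksmooth}).

Both theorems come from one criterion, Proposition \ref{propcrit}. When $\lambda$ is near $\lambda_1$, the first eigenfunction competes with concentrated functions for the least action. If the two interact only weakly through the Riesz kernel, there is an energy barrier between them, and the groundstate jumps across it as $\lambda$ varies. For Theorem \ref{thmthin} the criterion is verified by scaling. For Theorem \ref{thmcube} we write the Riesz kernel as a superposition of Gaussians and use tensor powers, a familiar device for convolution inequalities \cite{Be}.

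The closest non-uniqueness results we know concern equations in $\R^d$ with two competing nonlinearities. D\'avila--del Pino--Guerra \cite{DPG} treat two local powers. S.~Ma \cite{Ma} adds a Sobolev critical local term to the Choquard equation, and also finds high multiplicity when $p<2$. Here there is only one nonlinear term, and it is homogeneous.

\begin{rmk}
All our examples have $p<2$ and $\lambda>0$. We do not decide uniqueness for \eqref{Ch} in convex domains when $p\ge2$ or when $\lambda\le0$. Nor do our results settle Dancer's conjecture for \eqref{Mo} in dimensions $d\ge3$.
\end{rmk}

\subsection{Structure of the paper and notations}

In \S\ref{s2} we collect an inequality for the Riesz energy and the variational setting. The model problem is discussed in \S\ref{s3}, and Theorem \ref{thmmany} is proved in \S\ref{s4}. Theorems \ref{thmthin} and \ref{thmcube} are proved in \S\ref{s5}, which is independent of \S\ref{s3} and \S\ref{s4}.

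The open unit ball of $\R^n$ is $B^n$. We write $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing and $u_\pm=\max\{\pm u,0\}$. The notation $X\lesssim Y$ means $X\le CY$ with $C$ independent of the parameter that is tending to its limit, and $X\sim Y$ means $X\lesssim Y\lesssim X$.

\section{Preliminaries for the Choquard equation}\label{s2}

Throughout, $1<p<2$. Put
\[
D(f,h):=\iint\frac{f(x)h(x')}{|x-x'|^\alpha}\,dx\,dx',\qquad\|f\|_D:=D(f,f)^{1/2}.
\]
The Riesz kernel is positive definite. By the Hardy--Littlewood--Sobolev inequality, $D$ is therefore a continuous inner product on $L^{\frac{2d}{2d-\alpha}}(\R^d)$; see \cite{LL}. Also, $0\le f\le h$ implies $\|f\|_D\le\|h\|_D$.

\begin{lem}\label{lemsplit}
For non-negative $f,h\in L^{\frac{2dp}{2d-\alpha}}(\R^d)$,
\[
\|(f+h)^p\|_D\le\big(\|f^p\|_D^2+\|h^p\|_D^2\big)^{1/2}+(2+\sqrt2)\,D(f^p,h^p)^{1/2}.
\]
\end{lem}

\begin{proof}
Since $p\le2$, we have $(f+h)^p\le(f^{p/2}+h^{p/2})^2=f^p+h^p+2(fh)^{p/2}$. The Cauchy--Schwarz inequality for the measure $|x-x'|^{-\alpha}dx\,dx'$ gives
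\[
\|(fh)^{p/2}\|_D^2=\iint\frac{[f(x)h(x')]^{p/2}\,[h(x)f(x')]^{p/2}}{|x-x'|^\alpha}\,dx\,dx'\le D(f^p,h^p).
\]
Moreover $\|f^p+h^p\|_D\le(\|f^p\|_D^2+\|h^p\|_D^2)^{1/2}+\sqrt2\,D(f^p,h^p)^{1/2}$. The triangle inequality finishes the proof.
\end{proof}

The next identity expresses the second variation without the singular factor $u^{p-2}$.

\begin{lem}\label{lemform}
Let $\Omega$ be bounded, let $u$ be a bounded positive solution of \eqref{Ch}, and let $\eta\in C^\infty(\R^d)$. Then
\[
\langle L_+(u\eta),u\eta\rangle=\int u^2|\nabla\eta|^2+(2-p)D(u^p,u^p\eta^2)-pD(u^p\eta,u^p\eta).
\]
\end{lem}

\begin{proof}
Testing \eqref{Ch} with $u\eta^2$ gives $\int(|\nabla(u\eta)|^2-\lambda u^2\eta^2)=\int u^2|\nabla\eta|^2+D(u^p,u^p\eta^2)$. Insert this in the definition of $L_+$.
\end{proof}

We now fix the variational setting used in \S\ref{s5}, where \eqref{range} is assumed. Let $H$ be either the Dirichlet Laplacian $-\Delta$ on a bounded convex domain $\Omega$, or $-\Delta+V$ on $\Omega=\R^d$ with $V$ a positive definite quadratic form. In both cases the form domain $X$ of $H$ embeds compactly in $L^2$ and in $L^{\frac{2dp}{2d-\alpha}}$.

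Let $\lambda_1<\lambda_2$ be the first two eigenvalues of $H$. Let $\phi>0$ be the first eigenfunction, with $\|\phi\|_{L^2}=1$. We write
\[
\lambda=\lambda_1-\omega,\qquad E_\omega(u):=\langle u,(H-\lambda_1+\omega)u\rangle,\qquad F(u):=\|u_+^p\|_D .
\]
For $\omega>0$, $E_\omega^{1/2}$ is a Hilbert norm on $X$. We denote its unit sphere by $\mathcal S_\omega$. A solution means a function $u\in X$ with $(H-\lambda)u=(|\cdot|^{-\alpha}*|u|^p)|u|^{p-2}u$.

\begin{lem}\label{lemvar}
Let $\omega>0$.
\begin{enumerate}
\item $F^2$ is $C^1$, weakly sequentially continuous, and uniformly continuous on bounded subsets of $X$. Its restriction to $\mathcal S_\omega$ satisfies the Palais--Smale condition at positive levels.
\item If $u$ is a critical point of $F^2|_{\mathcal S_\omega}$ with $F(u)>0$, then $F(u)^{-\frac1{p-1}}u$ is a positive solution. Distinct critical points give distinct solutions.
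\item If $u$ maximizes $F$ on $\mathcal S_\omega$, this solution is a groundstate.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The map $u\mapsto u_+^p$ is $C^1$ from $L^{\frac{2dp}{2d-\alpha}}$ to $L^{\frac{2d}{2d-\alpha}}$, with derivative bounded on bounded sets. Together with the compact embedding, this gives the continuity statements and shows that the gradient $\nabla F^2:X\to X$ is compact. A Palais--Smale sequence satisfies $\nabla F^2(u_j)-2pF^2(u_j)u_j\to0$. If its level is positive, it therefore has a convergent subsequence.

(2) By homogeneity, the Lagrange multiplier rule reads
\[
(H-\lambda)u=F(u)^{-2}(|\cdot|^{-\alpha}*u_+^p)u_+^{p-1}.
\]
Testing with $u_-$ gives $u_-=0$, and the strong maximum principle gives $u>0$. Multiplying $u$ by $F(u)^{-\frac1{p-1}}$ removes the constant. Distinct points of $\mathcal S_\omega$ are not positive multiples of each other.

(3) Every nonzero solution $u$ satisfies $E_\omega(u)=F(|u|)^2$. Hence
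\[
\mathcal A(u)=\frac{p-1}{2p}\,F\big(|u|/E_\omega(u)^{1/2}\big)^{-\frac2{p-1}},
\]
and $|u|/E_\omega(u)^{1/2}\in\mathcal S_\omega$.
\end{proof}

\section{Many solutions for the model case}\label{s3}

In this section and the next, $n=n(p)$ and $q=2p-1$. By \eqref{np}, $\frac n{n-2}<p\le\frac{n-1}{n-3}$, which means
\begin{equation}\label{qrange}
\frac{n+2}{n-2}<q\le\frac{n+1}{n-3}.
\end{equation}
We consider classical radial solutions of \eqref{Mo} in $B^n$ with $\mu>0$. Testing with the first eigenfunction shows that they can exist only if $\mu<\mu_1:=\lambda_1(B^n)$. We call a solution $v$ \emph{non-degenerate} if the Dirichlet operator $-\Delta-\mu-qv^{q-1}$ has no nonzero radial function in its kernel.

\begin{thm}[Dolbeault--Flores \cite{DF}; see also \cite{GW}]\label{thmDF}
Let $n\ge3$ and $q>\frac{n+2}{n-2}$. If $n\ge11$, assume also that $q<1+\frac4{n-4-2\sqrt{n-1}}$. Then there is $\mu_*>0$ with the following property. For every $J$, \eqref{Mo} has at least $J$ classical radial solutions in $B^n$ whenever $\mu$ is sufficiently close to $\mu_*$.
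\end{thm}

The hypotheses follow from \eqref{qrange}, since $\frac{n+1}{n-3}=1+\frac4{n-3}$. We need the following version. The growth of the index in its second part is also known \cite{GW}, and we include the short argument.

\begin{prop}\label{propmodel}
Let $J\in\mathbb N$.
\begin{enumerate}
\item For some $\mu\in(0,\mu_1)$, \eqref{Mo} has at least $J$ non-degenerate radial solutions in $B^n$.
\item For some $\mu\in(0,\mu_1)$, it has a non-degenerate radial solution $v$ for which the form
\begin{equation}\label{qv}
\mathcal Q_v(\eta):=\int_{B^n}\big(v^2|\nabla\eta|^2-(q-1)v^{q+1}\eta^2\big)
\end{equation}
is negative definite on a $J$-dimensional space of radial functions in $C_c^\infty(B^n)$.
\end{enumerate}
\end{prop}

\begin{proof}
For $a>0$, let $\varphi(s;a)$ solve
\[
\varphi''+\frac{n-1}s\varphi'+\varphi+|\varphi|^{q-1}\varphi=0,\qquad\varphi(0)=a,\quad\varphi'(0)=0 .
\]
By Sturm comparison, $\varphi$ has a first zero $R(a)$. This zero is simple, so $R$ is $C^1$. The radial solutions of \eqref{Mo} in $B^n$ are exactly the functions
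\[
v(y)=\mu^{\frac1{q-1}}\varphi(\sqrt\mu\,|y|;a)\quad\text{with}\quad R(a)^2=\mu .
\]
Regular radial solutions of the linearized equation are multiples of $\partial_a\varphi$. Hence $v$ is degenerate if and only if $\partial_a\varphi(R(a);a)=0$, that is, $R'(a)=0$. By Sard's theorem $R^2$ has regular values arbitrarily close to $\mu_*$, and (1) follows from Theorem \ref{thmDF}.

We turn to (2). As $a\to\infty$, the functions $a^{-1}\varphi(a^{-\frac{q-1}2}s;a)$ converge locally uniformly to the radial solution $\varphi_\infty$ of $-\Delta\varphi_\infty=\varphi_\infty^q$ with $\varphi_\infty(0)=1$. Since $q>\frac{n+2}{n-2}$, it is classical \cite{JL} that $\varphi_\infty$ is positive on $\R^n$ and that
\[
\lim_{s\to\infty}q\,s^2\varphi_\infty(s)^{q-1}=(\theta+2)(n-2-\theta),\qquad\theta:=\frac2{q-1}.
\]
By \eqref{qrange}, $\frac{n-3}2\le\theta<\frac{n-2}2$. The limit therefore exceeds the Hardy constant $\frac{(n-2)^2}4$.

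This constant is optimal for radial functions supported outside any given ball. So there are $J$ radial test functions $\xi$, with disjoint supports, such that $\int(|\nabla\xi|^2-q\varphi_\infty^{q-1}\xi^2)<0$. After rescaling, we see that for all large $a$ the form
\[
\int_{B^n}\big(|\nabla\xi|^2-\mu\xi^2-qv^{q-1}\xi^2\big)
\]
is negative definite on a $J$-dimensional space of radial functions in $C_c^\infty(B^n)$. For $\xi=v\eta$ this form equals $\mathcal Q_v(\eta)$.

It remains to find a large $a$ with $R'(a)\ne0$. Since $J$ is arbitrary, Sturm's oscillation theorem shows that the number of zeros of $\partial_a\varphi(\cdot\,;a)$ in $(0,R(a))$ tends to infinity with $a$. Suppose that $R'=0$ on a half-line. Then $\partial_a\varphi$ vanishes at $s=R(a)$ for all those $a$. It equals $1$ at $s=0$, and all its zeros are simple. So the number of zeros is constant on that half-line, a contradiction.
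\end{proof}

\section{Many solutions for the Choquard equation}\label{s4}

We now prove Theorem \ref{thmmany}. Put $k=d-n\ge1$. Let $\nu$ be the first Dirichlet eigenvalue of $B^k$, and let $\chi>0$ be its eigenfunction with $\|\chi\|_{L^2}=1$. Fix $\mu\in(0,\mu_1)$ and finitely many non-degenerate solutions $v_j$, given by either part of Proposition \ref{propmodel}. We first work with
\[
\Omega_\e:=B^n\times\e B^k,\qquad\lambda:=\e^{-2}\nu+\mu .
\]
Note that $0<\lambda<\e^{-2}\nu+\mu_1=\lambda_1(\Omega_\e)$.

\medskip
\textbf{Step 1. Rescaling.}

Let $Y$ be the space of continuous functions $U(y,z)$ on $\R^n\times\R^k$ which are radial in $y$ and vanish outside $B^n\times B^k$. We give it the supremum norm. For $\e\in[0,1]$ and $f\in Y$, define
\[
\K_\e f(y,z):=\int_{|\zeta|<2}\int_{\R^n}\frac{f(y-\e\xi,\,z-\zeta)}{(|\xi|^2+|\zeta|^2)^{\alpha/2}}\,d\xi\,d\zeta,\qquad(y,z)\in B^n\times B^k .
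\]
Since $\alpha>n$, the integral of the kernel in $\xi$ equals $c_0|\zeta|^{n-\alpha}$ with $0<c_0<\infty$. Since $\alpha<d$, this is integrable over $|\zeta|<2$. Thus the operators $\K_\e$ are uniformly bounded from $Y$ to the bounded continuous functions. Functions in $Y$ are uniformly continuous, so dominated convergence shows that $(\e,f)\mapsto\K_\e f$ is continuous on $[0,1]\times Y$.

Set $u(y,\e z)=c_\e U(y,z)$, where $c_\e^{2p-2}\e^{d-\alpha}=1$. For $U\ge0$,
\[
(|\cdot|^{-\alpha}*u^p)(y,\e z)=c_\e^p\,\e^{d-\alpha}\,\K_\e(U^p)(y,z).
\]
Hence \eqref{Ch} in $\Omega_\e$ becomes
\begin{equation}\label{resc}
\big[(-\Delta_y-\mu)+\e^{-2}(-\Delta_z-\nu)\big]U=\mathcal N_\e(U),\qquad\mathcal N_\e(U):=\K_\e(U_+^p)\,U_+^{p-1}.
\end{equation}
The map $(\e,U)\mapsto\mathcal N_\e(U)$ is continuous from $[0,1]\times Y$ to $Y$, and bounded on bounded sets.

\medskip
\textbf{Step 2. The resolvent.}

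Let $P_t$ be the Dirichlet heat semigroup of $B^n$. Let $Q_s$ be $e^{\nu s}$ times the Dirichlet heat semigroup of $B^k$, and set $Q_\infty f:=\langle f,\chi\rangle\chi$. The maximum principle and the eigenfunction expansions give the following facts, in the operator norm of $L^\infty$:
\[
\|P_t\|\lesssim e^{-\mu_1t},\qquad\|Q_s\|\lesssim1,\qquad s\mapsto Q_s\text{ is continuous on }(0,\infty].
\]
For $\e>0$, the inverse of the operator on the left of \eqref{resc} is
\[
G_\e=\int_0^\infty e^{\mu t}\,P_t\otimes Q_{t/\e^2}\,dt .
\]
For $\e=0$ the same formula defines $G_0=(-\Delta_y-\mu)^{-1}\otimes Q_\infty$.

For $t>0$ the integrand has a continuous kernel vanishing on the boundary, so it is a compact operator on $Y$. The $L^\infty$ operator norm is multiplicative under tensor products of integral operators, and $\mu<\mu_1$. By dominated convergence, $\e\mapsto G_\e$ is therefore a norm continuous family of compact operators on $Y$ for $\e\in[0,1]$.

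Consequently
\[
T_\e(U):=G_\e\,\mathcal N_\e(U)
\]
is continuous on $[0,1]\times Y$ and maps bounded subsets of $[0,1]\times Y$ to relatively compact sets. For $\e>0$ the kernel of $G_\e$ is positive. So every nonzero fixed point of $T_\e$ gives a bounded positive solution of \eqref{Ch} in $\Omega_\e$.

\medskip
\textbf{Step 3. The degree.}

The map $T_0$ takes its values in the closed subspace $Y_0\subset Y$ of functions $w(y)\chi(z)$. On this subspace,
\[
T_0(w\chi)=\sigma\big[(-\Delta-\mu)^{-1}w_+^q\big]\chi,\qquad\sigma:=c_0\iint\frac{\chi(z)^p\chi(z')^p}{|z-z'|^{\alpha-n}}\,dz\,dz'\in(0,\infty).
\]
Hence $U_j:=\sigma^{-\frac1{q-1}}v_j\chi$ is a fixed point of $T_0$.

Since $q>1$, the restriction $T_0|_{Y_0}$ is $C^1$. Its derivative at $U_j$ acts on $w$ as $(-\Delta-\mu)^{-1}qv_j^{q-1}$. By non-degeneracy, $1$ is not an eigenvalue of this operator. So $U_j$ is an isolated fixed point of $T_0|_{Y_0}$ with Leray--Schauder index $\pm1$. All fixed points of $T_0$ lie in $Y_0$, so $U_j$ is isolated in $Y$ as well.

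Let $\mathcal U_j\subset Y$ be the open ball of radius $\delta$ around $U_j$. For any sufficiently small $\delta$, the closures of these balls are disjoint, avoid $0$, and contain no other fixed point of $T_0$. The reduction property of the degree \cite[\S8]{De} gives $\deg(\mathrm{Id}-T_0,\mathcal U_j,0)=\pm1$.

By the compactness in Step 2, $T_\e$ has no fixed point on $\partial\mathcal U_j$ when $\e\le\e_0(\delta)$. Homotopy invariance now yields
\begin{equation}\label{deg}
\deg(\mathrm{Id}-T_\e,\mathcal U_j,0)=\pm1,\qquad0\le\e\le\e_0(\delta).
\end{equation}

\medskip
\textbf{Step 4. Smoothing the domain.}

Fix $\e\in(0,\e_0(\delta)]$. For integers $i\ge1$ put
\[
\Omega^i:=\big\{(y,\e z)\in\Omega_\e:\ -\log(1-|y|^2)-\log(1-|z|^2)<i\big\}.
\]
The defining function is smooth, has positive definite Hessian, and tends to infinity at $\partial\Omega_\e$. So $\Omega^i$ is smooth and uniformly convex. It is also invariant under $O(n)\times O(k)$. These domains increase to $\Omega_\e$, and $\lambda<\lambda_1(\Omega_\e)\le\lambda_1(\Omega^i)$.

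Let $G^i$ be the inverse of $-\Delta-\lambda$ on $\Omega^i$ with Dirichlet conditions, extended by zero and written in the variables $(y,z)$. It is compact on $Y$. By the maximum principle, $0\le G^if\le G^{i+1}f\le G_\e f$ for bounded $f\ge0$. Therefore
\[
\|G_\e-G^i\|\le\|G_\e1-G^i1\|_{L^\infty}.
\]
The functions $G^i1$ converge to $G_\e1$ in $H^1$. By interior estimates they also converge pointwise. All these functions belong to $Y$, so Dini's theorem gives $\|G_\e-G^i\|\to0$.

Since $T_\e$ is compact, $\|U-T_\e(U)\|_Y$ is bounded away from zero on $\partial\mathcal U_j$. Hence \eqref{deg} holds with $G^i\mathcal N_\e$ in place of $T_\e$ when $i$ is large. This map thus has a fixed point in each $\mathcal U_j$. Each fixed point vanishes outside the rescaled copy of $\Omega^i$, and gives a bounded positive solution of \eqref{Ch} in $\Omega^i$. With the $v_j$ from Proposition \ref{propmodel}(1), this proves part (1) of Theorem \ref{thmmany}.

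\medskip
\textbf{Step 5. The Morse index.}

Take $v_1=v$ from Proposition \ref{propmodel}(2), and let $Z$ be the $J$-dimensional space given there. Let $u$ be the solution from Step 4, with rescaled profile $U\in\mathcal U_1$. For $\eta=\eta(y)\in Z$, Lemma \ref{lemform} gives
\[
\frac{\langle L_+(u\eta),u\eta\rangle}{c_\e^2\,\e^k}=\int\Big[U^2|\nabla\eta|^2+(2-p)\,\K_\e(U_+^p)\,U_+^p\eta^2-p\,\K_\e(U_+^p\eta)\,U_+^p\eta\Big]dy\,dz .
\]
By Step 1, the right side is a quadratic form on $Z$ which depends continuously on $(\e,U)\in[0,1]\times Y$. At $(0,U_1)$ it equals $\sigma^{-\frac2{q-1}}\mathcal Q_v(\eta)$, because $2p-2=q-1$.

If we choose first $\delta$ and then $\e$ small enough, this form is negative definite on $Z$. Then $u$ has Morse index at least $J$. This completes the proof of Theorem \ref{thmmany}. \qed

\section{Non-uniqueness of groundstates}\label{s5}

In this section we assume \eqref{range} and use the setting of Lemma \ref{lemvar}.

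\subsection{A criterion}

Let $r=\frac2{2-p}$, the conjugate exponent of $\frac2p$. Define
\[
g:=\lambda_2-\lambda_1,\qquad m:=\sup_{0\ne w\in X,\ \langle w,\phi\rangle=0}\frac{\||w|^p\|_D}{E_0(w)^{p/2}},\qquad\kappa:=\frac{\||\cdot|^{-\alpha}*\phi^p\|_{L^r(\Omega)}}{g^{p/2}\,m\,\|\phi^p\|_D}.
\]
If $\langle w,\phi\rangle=0$, then $E_0(w)\ge g\|w\|_{L^2}^2$. It follows that $0<m<\infty$.

\begin{prop}\label{propcrit}
There is $\kappa_0>0$, depending only on $p$, such that the following holds when $\kappa<\kappa_0$. There is an interval $\Lambda\subset(\lambda_1-g,\lambda_1)$ of positive length such that every $\lambda\in\Lambda$ admits three positive solutions, and some $\lambda\in\Lambda$ admits two positive groundstates.
\end{prop}

\begin{proof}
\textbf{Step 1. Choice of parameters.}

Since $p>1$, we can fix $\delta\in(0,\frac14)$, depending only on $p$, with
\begin{equation}\label{delta}
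2^{\frac{1-p}2}(1+\delta)\le1-2\delta .
\end{equation}
For $\tau\in[1-\delta,1+\delta]$, define $\omega=\omega(\tau)>0$ by
\begin{equation}\label{tau}
\omega^{-p/2}\|\phi^p\|_D=\tau m .
\end{equation}
Let $\Lambda$ be the corresponding set of values $\lambda=\lambda_1-\omega$.

By H\"older's inequality, $\|\phi^p\|_D^2\le\||\cdot|^{-\alpha}*\phi^p\|_{L^r(\Omega)}$. Thus $\|\phi^p\|_D\le\kappa g^{p/2}m$, and so $(\omega/g)^{p/2}\le\kappa/\tau$. We may therefore choose $\kappa_0=\kappa_0(p)$ so that $\kappa<\kappa_0$ implies
\begin{equation}\label{small}
5\sqrt\kappa\le\frac\delta2,\qquad\frac\omega g\le\frac\delta4 .
\end{equation}

\textbf{Step 2. The barrier.}

Put $\ell(u):=\omega^{1/2}\langle u,\phi\rangle$. If $E_\omega(u)\le1$ and $\ell=\ell(u)$, then
\[
u=\ell\,\omega^{-1/2}\phi+w,\qquad\langle w,\phi\rangle=0,\qquad\ell^2+E_\omega(w)\le1 .
\]
We have $u_+\le f+h$, where $f=\ell_+\omega^{-1/2}\phi$ and $h=|w|$. By \eqref{tau} and the definition of $m$,
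\[
\|f^p\|_D=\tau m\,\ell_+^p,\qquad\|h^p\|_D\le m(1-\ell^2)^{p/2}.
\]
Since $\|w\|_{L^2}^2\le1/g$, H\"older's inequality also gives
\[
D(f^p,h^p)\le\omega^{-p/2}\,\||\cdot|^{-\alpha}*\phi^p\|_{L^r(\Omega)}\,\|w\|_{L^2}^p\le\kappa\tau m^2 .
\]
Note that $(2+\sqrt2)\sqrt\tau\le5$. Lemma \ref{lemsplit} and \eqref{small} now yield
\begin{equation}\label{upper}
\frac{F(u)}m\le\Theta(\ell)+\frac\delta2,\qquad\Theta(\ell):=\big(\tau^2\ell_+^{2p}+(1-\ell^2)^p\big)^{1/2}.
\end{equation}
Let $\ell_0=2^{-1/2}$. By \eqref{delta}, $\Theta(\ell_0)\le1-2\delta$. Hence
\begin{equation}\label{barrier}
\frac{F(u)}m\le1-\frac{3\delta}2\qquad\text{if }E_\omega(u)\le1\text{ and }\ell(u)=\ell_0 .
\end{equation}

\textbf{Step 3. Three critical points.}

The sets
\[
\mathcal B_+:=\{E_\omega\le1,\ \ell\ge\ell_0\},\qquad\mathcal B_-:=\{E_\omega\le1,\ \ell\le\ell_0\}
\]
are weakly compact. So $S_\pm:=\max_{\mathcal B_\pm}F/m$ is attained, say at $u^\pm$. We claim that
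\begin{equation}\label{Spm}
\tau\le S_+\le\tau+\frac\delta2,\qquad1-\frac\delta4\le S_-\le1+\frac\delta2 .
\end{equation}

For the upper bounds, observe that $\Theta^2$ is a convex function of $\ell^2$ for $\ell\ge0$, and that $\Theta\le1$ for $\ell\le0$. Since $\Theta(0)=1$, $\Theta(1)=\tau$ and $\Theta(\ell_0)\le1-2\delta$, they follow from \eqref{upper}.

For the lower bound on $S_+$, take $u=\omega^{-1/2}\phi$. For that on $S_-$, let $w\ne0$ be orthogonal to $\phi$ and take $u=|w|/E_\omega(w)^{1/2}$. Then $E_\omega(u)=1$ and $\ell(u)^2\le\omega/g<\frac12$, so $u\in\mathcal B_-$. Since $E_\omega(w)\le(1+\omega/g)E_0(w)$, taking the supremum over $w$ gives $S_-\ge(1+\omega/g)^{-p/2}\ge1-\frac\delta4$. This proves \eqref{Spm}.

In particular $S_\pm\ge1-\delta$, so \eqref{barrier} shows that $\ell(u^\pm)\ne\ell_0$. By homogeneity, $u^\pm\in\mathcal S_\omega$. Thus $u^+$ and $u^-$ are distinct local maximizers of $F$ on $\mathcal S_\omega$. By Lemma \ref{lemvar} they are positive.

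Consider the paths $\Gamma$ in $\mathcal S_\omega$ from $u^-$ to $u^+$, and set $c:=\sup_\Gamma\min_\Gamma F$. Every such path meets $\{\ell=\ell_0\}$, so
\[
c\le\Big(1-\frac{3\delta}2\Big)m<\min\{F(u^-),F(u^+)\}.
\]
The normalized segment from $u^-$ to $u^+$ consists of positive functions, so $c>0$. We apply the mountain pass theorem on the Hilbert sphere $\mathcal S_\omega$ (see \cite[Chapter II]{St}) to $-F^2$. It gives a third critical point, at which $F=c$. By Lemma \ref{lemvar} we obtain three distinct positive solutions.

\textbf{Step 4. Two groundstates.}

The values $S_\pm$ are continuous in $\tau$. To see this, take two values $\omega,\omega'$ and consider the map
\[
\ell\,\omega^{-1/2}\phi+w\ \longmapsto\ \ell\,(\omega')^{-1/2}\phi+\Big(\frac{E_\omega(w)}{E_{\omega'}(w)}\Big)^{1/2}w ,
\]
where the last term is $0$ if $w=0$. It is a bijection between the corresponding sets $\mathcal B_\pm$, and it tends uniformly to the identity as $\omega'\to\omega$. Continuity follows, since $F$ is uniformly continuous on bounded sets.

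By \eqref{Spm}, $S_+<S_-$ at $\tau=1-\delta$, while $S_+>S_-$ at $\tau=1+\delta$. Hence $S_+=S_-$ for some $\tau$. For this value both $u^+$ and $u^-$ maximize $F$ on $\mathcal S_\omega$, so both give groundstates.
\end{proof}

In the applications below, $g$ stays fixed while $\lambda_1\to\infty$. Thus $\Lambda\subset(0,\lambda_1)$, and property (P) follows once we show that $\kappa\to0$.

\begin{rmk}\label{rmksmooth}
Let $\Omega$ be a bounded convex domain with $\kappa<\kappa_0$ and $g<\lambda_1$. Let $\Omega^i$ be smooth uniformly convex domains increasing to $\Omega$. Then the eigenvalues of $\Omega^i$ converge to those of $\Omega$. The first eigenfunctions $\phi^i$ are uniformly bounded and converge to $\phi$ in $H^1$, so the two norms in the definition of $\kappa$ converge.

Also $\liminf m(\Omega^i)\ge m(\Omega)$. This is seen by approximating a competitor $w$ by compactly supported functions and subtracting their components along $\phi^i$. Hence $\kappa(\Omega^i)<\kappa_0$ for large $i$, and property (P) holds in $\Omega^i$.
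\end{rmk}

\subsection{Thin cylinders}

\begin{proof}[Proof of Theorem \ref{thmthin}]
Let $k=d-n$, and let $\phi_\Sigma,\phi_{\Sigma'}$ be the normalized first eigenfunctions of $\Sigma$ and $\Sigma'$. Then
\[
\phi(y,z)=\e^{-k/2}\phi_\Sigma(y)\,\phi_{\Sigma'}(z/\e),\qquad\lambda_1\sim\e^{-2}.
\]
For small $\e$, $g$ is the spectral gap of $\Sigma$.

Define $I_\e$ to be $1$, $|\log\e|$ or $\e^{n-\alpha}$, according as $\alpha<n$, $\alpha=n$ or $\alpha>n$. For each fixed $\rho>0$, integrating first in $y$ gives
\begin{equation}\label{Ie}
\int_{|z|<\rho\e}\int_{|y|<\rho}(|y|^2+|z|^2)^{-\alpha/2}\,dy\,dz\sim\e^kI_\e .
\end{equation}

We have $\phi\lesssim\e^{-k/2}$ everywhere, and $k-\frac{kp}2=\frac kr$. So \eqref{Ie} with $\rho$ large gives $|\cdot|^{-\alpha}*\phi^p\lesssim\e^{k/r}I_\e$ on $\Omega$. Since $|\Omega|\sim\e^k$,
\[
\||\cdot|^{-\alpha}*\phi^p\|_{L^r(\Omega)}\lesssim\e^{2k/r}I_\e .
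\]
In the other direction, $\phi\gtrsim\e^{-k/2}$ on the product of a fixed ball in $\Sigma$ and a ball of radius $\sim\e$ in $\e\Sigma'$. So \eqref{Ie} with $\rho$ small gives
\[
\|\phi^p\|_D^2\gtrsim\e^{2k/r}I_\e .
\]

It remains to bound $m$ from below. Fix a non-negative, nonzero $\psi\in C_c^\infty(\R^d)$ with small support. For small $\e$, the function $\psi(\cdot/\e)$ has two translates $\psi_1,\psi_2$ with disjoint supports in $\Omega$. Order them so that $t:=\langle\psi_1,\phi\rangle/\langle\psi_2,\phi\rangle\le1$, and put $w=\psi_1-t\psi_2$. Then $\langle w,\phi\rangle=0$, and
\[
E_0(w)\le\|\nabla w\|_{L^2}^2\lesssim\e^{d-2},\qquad\||w|^p\|_D^2\ge\|\psi_1^p\|_D^2\sim\e^{2d-\alpha}.
\]
Thus $m^2\gtrsim\e^{2p+(2-p)d-\alpha}$.

Combining these estimates, and using $\frac{2k}r=(2-p)k$, we obtain
\[
\kappa^2\lesssim I_\e\,\e^{\alpha-2p-(2-p)n}\lesssim|\log\e|\;\e^{\min\{\alpha,n\}-2p-(2-p)n}.
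\]
By \eqref{super} this tends to zero, and Proposition \ref{propcrit} applies.
\end{proof}

\subsection{Cubes and harmonic traps}

\begin{proof}[Proof of Theorem \ref{thmcube}]
We treat both parts together. In part (1), let $d_0=1$ and let $H_0$ be the Dirichlet Laplacian on $\Omega_0=(-1,1)$. In part (2), let $d_0=2$ and $H_0=-\Delta+x_1^2+\gamma^2x_2^2$ on $\Omega_0=\R^2$.

Write $d=d_0M$. Then $H$ is the sum of $M$ copies of $H_0$ acting in separate variables. Its gap $g$ is that of $H_0$, and $\lambda_1\sim M$. Its first eigenfunction is $\phi=\phi_0^{\otimes M}$, where $\phi_0$ is the normalized first eigenfunction of $H_0$, which is even. Constants below are independent of $M$ and $\alpha$.

\textbf{Step 1. Reduction to one factor.}

Condition \eqref{range} says exactly that $\beta:=\frac\alpha2-\frac dr\in(0,p)$. On $\R^{d_0}$ put $k_t(x):=t^{d_0/r}e^{-t|x|^2}$. With $c_\alpha=1/\Gamma(\frac\alpha2)$,
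\begin{equation}\label{gauss}
|x|^{-\alpha}=c_\alpha\int_0^\infty k_t^{\otimes M}(x)\,t^\beta\,\frac{dt}t .
\end{equation}
Let $f=\phi_0^p$, so that $\|f\|_{L^{2/p}}=1$. Define the continuous functions
\[
a(t):=\langle f,k_t*f\rangle,\qquad b(t):=\|k_t*f\|_{L^r(\R^{d_0})}.
\]
By \eqref{gauss} and Minkowski's inequality,
\begin{equation}\label{tensor}
\|\phi^p\|_D^2=c_\alpha\int_0^\infty a(t)^Mt^\beta\frac{dt}t,\qquad\||\cdot|^{-\alpha}*\phi^p\|_{L^r}\le c_\alpha\int_0^\infty b(t)^Mt^\beta\frac{dt}t .
\end{equation}
By H\"older's and Young's inequalities,
\begin{equation}\label{decay}
0<a(t)\le b(t)\lesssim\min\{\|k_t\|_{L^r},\|k_t\|_{L^1}\}\sim\min\big\{t^{\frac{d_0}{2r}},\,t^{\frac{d_0}r-\frac{d_0}2}\big\}.
\end{equation}
Since $r>2$, the right side tends to zero as $t\to0$ and as $t\to\infty$. So $a$ and $b$ attain their maxima $a_*$ and $b_*$.

\textbf{Step 2. A strict inequality.}

Let
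\[
B:=\sup\{\langle h,k_t*h\rangle:\ h\ge0,\ \|h\|_{L^{2/p}(\R^{d_0})}=1\}.
\]
This is finite by Young's inequality, and independent of $t$ by scaling. We claim that
\begin{equation}\label{strict}
b_*^2<B\,a_* .
\end{equation}

Choose $t$ with $b(t)=b_*$. Let $h$ be the multiple of $(k_t*f)^{r-1}$ with $h>0$ and $\|h\|_{L^{2/p}}=1$. Then $b_*=\langle h,k_t*f\rangle$.

The kernel $k_t$ is a positive multiple of $k_{2t}*k_{2t}$, and convolution with a Gaussian is injective on $L^{2/p}$. So $\langle\cdot,k_t*\cdot\rangle$ is an inner product on $L^{2/p}$. The Cauchy--Schwarz inequality gives
\[
b_*^2\le\langle h,k_t*h\rangle\,a(t)\le Ba_*,
\]
and the first inequality is strict unless $h=f$.

In part (1), $h\ne f$ because $f$ has compact support. In part (2), $f$ is a multiple of $e^{-s_1x_1^2-s_2x_2^2}$ with $s_2=\gamma s_1\ne s_1$. The identity $h=f$ would require $(r-1)\frac{ts_i}{t+s_i}=s_i$ for $i=1,2$, that is, $s_1=s_2=(r-2)t$. This is false, and \eqref{strict} follows.

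\textbf{Step 3. Conclusion.}

By \eqref{strict} we can choose $a'\in(0,a_*)$ and $B'\in(0,B)$ with $b_*^2<a'B'$. We have $a(t)>a'$ on a fixed interval. By \eqref{decay}, there is $M_0$ such that $\int_0^\infty b^{M_0}t^{\beta-1}dt$ is bounded uniformly for $\beta\in(0,p)$. Hence, for $M\ge M_0$, \eqref{tensor} gives
\begin{equation}\label{est1}
\|\phi^p\|_D^2\gtrsim c_\alpha(a')^M,\qquad\||\cdot|^{-\alpha}*\phi^p\|_{L^r}\lesssim c_\alpha b_*^M .
\end{equation}

By density, there is a non-negative $\psi\in C_c^\infty(\R^{d_0})$ with $\|\psi\|_{L^2}=1$ such that $\langle\psi^p,k_t*\psi^p\rangle>B'$ for all $t$ in some interval. This property is preserved, with a different interval, by translations and by $L^2$-preserving dilations. We may therefore assume that $\psi$ is supported in $\Omega_0\cap\{x_1>0\}$. Put
\[
w(x):=\psi^{\otimes M}(x)-\psi^{\otimes M}(-x).
\]
The two terms have disjoint supports. Since $w$ is odd and $\phi$ is even, $\langle w,\phi\rangle=0$. Moreover $E_0(w)\le2M\langle\psi,H_0\psi\rangle$, and \eqref{gauss} gives $\||w|^p\|_D^2\gtrsim c_\alpha(B')^M$. Therefore
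\begin{equation}\label{est2}
m^2\gtrsim c_\alpha M^{-p}(B')^M .
\end{equation}

When we insert \eqref{est1} and \eqref{est2} in the definition of $\kappa$, the factors $c_\alpha$ cancel. We obtain
\[
\kappa^2\lesssim M^p\Big(\frac{b_*^2}{a'B'}\Big)^M\longrightarrow0\qquad\text{as }M\to\infty,
\]
uniformly for $\alpha$ satisfying \eqref{range}. The constant $\kappa_0$ depends only on $p$, so Proposition \ref{propcrit} applies for all large $M$.
\end{proof}

\end{document}
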